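\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nC}{{\mathbb C}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\iu}{{\mathrm i}}
\newcommand{\llf}{[\![}
\newcommand{\rlf}{]\!]}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[On polynomial Nevanlinna kernels]{On polynomial Nevanlinna kernels: \\
a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Curgus and Dijksma characterized the Pontryagin spaces of vector polynomials
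whose reproducing kernel is a Nevanlinna kernel. We derive their theorem,
including its statement on full kernels, from three elementary inequalities
between dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\bigl(\fB,[\,\cdot\,,\cdot\,]\bigr)$ be a Pontryagin space whose elements
are $d\times 1$ vector polynomials. Bounding the degree exhibits $\fB$ as a
countable union of finite dimensional subspaces, so $\dim\fB<\infty$ by Baire's
theorem. Thus $\fB$ is just a finite dimensional space with a nondegenerate
Hermitian form. Its reproducing kernel is the $d\times d$ matrix function
$K(z,w)$ determined by $K(\cdot,w)x\in\fB$ and
\begin{equation}\label{eqrk}
[f,K(\cdot,w)x]=x^*f(w),\qquad f\in\fB,\ w\in\nC,\ x\in\nC^d .
\end{equation}
It is a polynomial in $z$ and $w^*$, and $K(z,w)^*=K(w,z)$. On numbers and
matrices the asterisk denotes the conjugate transpose.

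One calls $K(z,w)$ a \emph{polynomial Nevanlinna kernel} if there are
$d\times d$ matrix polynomials $M(z)$ and $N(z)$ such that
\begin{equation}\label{eqnev}
(z-w^*)K(z,w)=M(z)N(w)^*-N(z)M(w)^*,\qquad z,w\in\nC,
\end{equation}
and such that, for at least one $\alpha\in\nC$,
\begin{equation}\label{eqrank}
\rank\bigl[M(\alpha)\ \ N(\alpha)\bigr]=d .
\end{equation}
The customary further requirement $M(z)N(z^*)^*=N(z)M(z^*)^*$ is the case
$w=z^*$ of \eqref{eqnev}. The kernel is \emph{full} if the pair can be chosen so
that \eqref{eqrank} holds for every $\alpha\in\nC$.

Let $S$ be the operator $(Sf)(z)=zf(z)$ in $\fB$, defined for those $f\in\fB$
for which this product is again in $\fB$, and let $E_\alpha f=f(\alpha)$. Our
aim is a short proof of the following result of \'Curgus and Dijksma
\cite[Theorem~1.1]{CD}. The proof is completed in Section~\ref{s3}.

\begin{theorem}\label{tmain}
A Pontryagin space $\fB$ of $d\times1$ vector polynomials has a polynomial
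Nevanlinna kernel as its reproducing kernel if and only if
\begin{enumerate}[{\rm (A)}]
\item $S$ is symmetric, that is, $[Sf,g]=[f,Sg]$ for all $f,g\in\dom S$, and
\item there is an $\alpha\in\nC$ with
\begin{equation}\label{eqB}
\ran(S-\alpha)=\fB\cap\ker E_\alpha .
\end{equation}
\end{enumerate}
When these conditions hold, the kernel is full if and only if \eqref{eqB} is
true for every $\alpha\in\nC$.
\end{theorem}

\subsection{}
The proof compares three integers. Put
\[
L(z,w)=\iu\,(z-w^*)K(z,w),\qquad
\fL_w=\bigl\{L(\cdot,w)x : x\in\nC^d\bigr\},\qquad
\fL=\sum_{w\in\nC}\fL_w ,
\]
and define
\begin{equation}\label{eqthree}
\nu(\alpha)=\dim\fL_\alpha,\qquad l=\dim\fB-\dim\dom S,\qquad r=\dim\fL .
\end{equation}
We show that for every space $\fB$ and every $\alpha\in\nC$
\[
2\nu(\alpha)\le 2l\le r .
\]
Equality on the left means \eqref{eqB}, and equality on the right means (A). A
pair satisfying \eqref{eqnev} and \eqref{eqrank} forces $r\le2\nu(\alpha)$, and
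hence both equalities at once. Conversely, when both equalities hold, a pair is
obtained by diagonalizing the coefficient matrix of $L(z,w)$ and adding $d-l$
columns.

In \cite{CD} both directions rest on a structure theorem which represents $\fB$
as the image of a canonical space of polynomials. In addition, sufficiency is
proved there with a generalized von Neumann formula from \cite{ACD}, or
alternatively with $Q$-functions. Necessity is proved with row reduced matrix
polynomials, Forney indices and an auxiliary kernel $\iu(z^p-w^{*p})K(z,w)$. None
of this is needed below. We use only linear algebra and, once, division with
remainder. The longer route does give more, namely the structure of $\fB$ and its
relation to the Forney indices, and we do not reprove those results.

\subsection{}
Several ingredients are taken from \cite{CD}; we cite it by the numbering of the
arXiv version. The count in Lemma~\ref{l1} occurs in \cite[Lemma~3.5]{CD}. The
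kernel $L(z,w)$, the form and the map $T$ in Lemma~\ref{l2}, and the idea of
adding columns that leave the kernel unchanged all appear in the sufficiency
proof in \cite[Section~4]{CD}. There they are used after (A) and (B) have been
assumed. The simplification comes from computing $r$ with no hypothesis on $\fB$,
so that it detects symmetry, and from the opposite estimate in Lemma~\ref{l3}.

Theorem~\ref{tmain} belongs to the line of results that begins with de~Branges'
axiomatic description of his spaces of entire functions
\cite[Theorem~23]{dB}. See \cite{dBR} for vector functions and \cite{KW} for
scalar functions with an indefinite inner product. The approach through canonical
spaces is developed further in \cite{CD20,CD23,CD26}. The number $r$ is a
displacement rank in the sense that goes back to \cite{KKM}. Recognizing a scalar
Bezoutian by its displacement rank is a familiar idea, see \cite{HR}; for
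Bezoutians of matrix polynomials see \cite{GS}. No result of these works is used
in the proof.

\subsection{}
Section~\ref{s2} contains the three inequalities and Section~\ref{s3} the proof
of Theorem~\ref{tmain}. In Section~\ref{s4} we restate the theorem as a rank test
and give two examples.

\section{Notation and three inequalities}\label{s2}

\subsection{}
Throughout, $n=\dim\fB$, and $\nu(\alpha)$, $l$ and $r$ are as in
\eqref{eqthree}. All spans and dimensions are over $\nC$. We identify $S$ with
its graph in $\fB^2$, so that $\dim S=\dim\dom S=n-l$. Recall that for a
nondegenerate Hermitian form on a finite dimensional space, the dimensions of a
subspace $\cV$ and of $\cV^\perp$ add up to that of the whole space, and
$\cV^{\perp\perp}=\cV$.

Since $L(z,w)$ is a polynomial in $z$ and $w^*$ with $L(z,w)^*=L(w,z)$, we have
\begin{equation}\label{eqA}
L(z,w)=Z(z)AZ(w)^*,\qquad Z(z)=\bigl[I_d\ \ zI_d\ \cdots\ z^pI_d\bigr],
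\end{equation}
for some $p$ and some Hermitian matrix $A$. The map $v\mapsto Z(\cdot)v$ is
injective. Equivalently, the ranges of the matrices $Z(w)^*$, $w\in\nC$, span
$\nC^{d(p+1)}$. Hence $\fL=Z(\cdot)\ran A$ and $r=\rank A$.

We denote by $J_m$ the Hermitian matrix
\[
J_m=\begin{bmatrix}0&\iu I_m\\-\iu I_m&0\end{bmatrix},
\]
whose eigenvalues $1$ and $-1$ both have multiplicity $m$. If $M(z)$ and $N(z)$
are $d\times m$ matrix polynomials and $\bP(z)=\bigl[M(z)\ \ N(z)\bigr]$, then
\begin{equation}\label{eqJ}
\bP(z)J_m\bP(w)^*=\iu\,\bigl(M(z)N(w)^*-N(z)M(w)^*\bigr).
\end{equation}

\subsection{}
The first two lemmas hold for every space $\fB$.

\begin{lemma}\label{l1}
For each $\alpha\in\nC$ we have $\nu(\alpha)\le l$, with equality if and only if
\eqref{eqB} holds.
\end{lemma}

\begin{proof}
Multiplication by a nonzero scalar polynomial is injective. Therefore the
subspace $\{K(\cdot,\alpha)x : x\in\nC^d\}$ of $\fB$ has dimension $\nu(\alpha)$.
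By \eqref{eqrk} its orthogonal complement is $\fB\cap\ker E_\alpha$, which thus
has dimension $n-\nu(\alpha)$. This complement contains $\ran(S-\alpha)$, and
$\dim\ran(S-\alpha)=n-l$ because $S-\alpha$ is injective.
\end{proof}

\begin{lemma}\label{l2}
We have $2l\le r$, with equality if and only if $S$ is symmetric.
\end{lemma}

\begin{proof}
Equip $\fB^2$ with the nondegenerate Hermitian form
\[
\llf\{f,g\},\{f_1,g_1\}\rlf=\iu\,\bigl([f,g_1]-[g,f_1]\bigr)
\]
and let $S^*$ be the orthogonal complement of $S$. Then $\dim S^*=n+l$, and $S$
is symmetric if and only if $S\subseteq S^*$. The linear map $T$ which sends
$\{f,g\}\in\fB^2$ to the polynomial $zf(z)-g(z)$ has null space $S$.

Consider the pairs $h_{w,x}=\{K(\cdot,w)x,\,w^*K(\cdot,w)x\}$ with $w\in\nC$ and
$x\in\nC^d$. By \eqref{eqrk},
\[
\llf\{f,g\},h_{w,x}\rlf=\iu\,x^*\bigl(wf(w)-g(w)\bigr).
\]
So the orthogonal complement of the set of these pairs is $S$, which means that
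they span $S^*$. Since $Th_{w,x}=-\iu L(\cdot,w)x$, it follows that $\fL=TS^*$.
Consequently
\[
r=\dim S^*-\dim(S\cap S^*)\ge(n+l)-(n-l)=2l ,
\]
with equality if and only if $S\cap S^*=S$.
\end{proof}

\subsection{}
A Nevanlinna representation gives an inequality in the opposite direction.

\begin{lemma}\label{l3}
If $d\times d$ matrix polynomials $M(z)$ and $N(z)$ satisfy \eqref{eqnev}, and
\eqref{eqrank} holds at $\alpha$, then $r\le2\nu(\alpha)$.
\end{lemma}

\begin{proof}
Put $\bP(z)=\bigl[M(z)\ \ N(z)\bigr]$, so that $L(z,w)=\bP(z)J_d\bP(w)^*$ by
\eqref{eqJ}. Let
\[
\cV_w=J_d\ran\bP(w)^*,\qquad \cV=\sum_{w\in\nC}\cV_w,\qquad q=\dim\cV .
\]
Then $\cV_\alpha\subseteq\cV\subseteq\nC^{2d}$, and $\dim\cV_\alpha=d$ by
\eqref{eqrank}. The linear map $v\mapsto\bP(\cdot)v$ sends $\cV_\alpha$ onto
$\fL_\alpha$ and $\cV$ onto $\fL$. Its null space $\bigcap_w\ker\bP(w)$ is the
Euclidean orthogonal complement of $J_d^{-1}\cV$, so it sends $\nC^{2d}$ onto a
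space of dimension $q$.

A linear map cannot increase the difference between the dimensions of two nested
subspaces. Applied to $\cV_\alpha\subseteq\cV$ and to
$\cV_\alpha\subseteq\nC^{2d}$, this gives
\begin{equation}\label{eqtwo}
r-\nu(\alpha)\le q-d\qquad\text{and}\qquad q-\nu(\alpha)\le 2d-d .
\end{equation}
Adding the two inequalities proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{s3}

\subsection{}
We begin with the construction of the pair. When $l=0$ or $l=d$, some of the
blocks below are empty and are to be omitted.

\begin{proof}[Proof of the if statements]
Assume that $S$ is symmetric and that \eqref{eqB} holds at $\alpha_0$. By
Lemmas~\ref{l1} and~\ref{l2}, $r=2l$ and $\nu(\alpha)\le l=\nu(\alpha_0)\le d$
for all $\alpha\in\nC$.

\medskip

\noindent{\bf (i)} The matrix $A$ in \eqref{eqA} has rank $2l$. By the spectral
theorem $A=CHC^*$, where $C$ has $2l$ linearly independent columns and $H$ is a
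diagonal matrix with diagonal entries $\pm1$. With the $d\times2l$ matrix
polynomial $X(z)=Z(z)C$ we get
\[
L(z,w)=X(z)HX(w)^* .
\]
The map $v\mapsto X(\cdot)Hv$ is injective and sends $\ran X(\alpha)^*$ onto
$\fL_\alpha$. Hence
\begin{equation}\label{eqX}
\rank X(\alpha)=\nu(\alpha)\le l,\qquad\alpha\in\nC .
\end{equation}

\medskip

\noindent{\bf (ii)} Some $l\times l$ minor of $X(z)$ is nonzero at $\alpha_0$,
and therefore also at some real point $t$. As $X(t)HX(t)^*=L(t,t)=0$, the form
$v^*Hv$ vanishes on the $l$-dimensional subspace $\ran X(t)^*$ of $\nC^{2l}$.
This subspace meets each of the two eigenspaces of $H$ only in $0$. So both
eigenspaces have dimension at most $l$, and hence exactly $l$. Thus $H=RJ_lR^*$
with a unitary matrix $R$. Split $X(z)R=\bigl[M_0(z)\ \ N_0(z)\bigr]$ into two
$d\times l$ blocks. By \eqref{eqJ},
\begin{equation}\label{eqM0}
(z-w^*)K(z,w)=M_0(z)N_0(w)^*-N_0(z)M_0(w)^* .
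\end{equation}

\medskip

\noindent{\bf (iii)} It remains to make the blocks square. Using Euclid's
algorithm in one column after another, bring $X(z)$ to row echelon form by
interchanging rows and subtracting polynomial multiples of one row from another.
These operations amount to multiplication from the left by a matrix polynomial
$W(z)$ whose inverse is also a polynomial. At a point where no pivot vanishes,
the rank of the echelon form is the number of its nonzero rows. By \eqref{eqX}
this number is at most $l$, so
\[
W(z)X(z)=\begin{bmatrix}X_1(z)\\0\end{bmatrix},
\]
where $X_1(z)$ has $l$ rows. Let $Y(z)$ consist of the last $d-l$ columns of
$W(z)^{-1}$ and define the $d\times d$ matrix polynomials
\[
M(z)=\bigl[M_0(z)\ \ Y(z)\bigr],\qquad N(z)=\bigl[N_0(z)\ \ 0\bigr].
\]
The added columns do not change the right hand side of \eqref{eqM0}, so
\eqref{eqnev} holds. For every $\alpha\in\nC$, the matrices
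$\bigl[M(\alpha)\ \ N(\alpha)\bigr]$ and $\bigl[X(\alpha)\ \ Y(\alpha)\bigr]$
have the same range. Multiplying the latter by $W(\alpha)$ and using \eqref{eqX},
we find
\[
\rank\bigl[M(\alpha)\ \ N(\alpha)\bigr]
=\rank\begin{bmatrix}X_1(\alpha)&0\\0&I_{d-l}\end{bmatrix}
=\nu(\alpha)+d-l .
\]
By Lemma~\ref{l1} this equals $d$ exactly at the points where \eqref{eqB} holds.
Hence $K(z,w)$ is a polynomial Nevanlinna kernel, and it is full if \eqref{eqB}
holds for every $\alpha$.
\end{proof}

\subsection{}
The converse is a combination of the three lemmas.

\begin{proof}[Proof of the only if statements]
Let $M(z)$ and $N(z)$ satisfy \eqref{eqnev}, and let $\alpha$ be any point at
which \eqref{eqrank} holds. Lemmas~\ref{l1}, \ref{l2} and~\ref{l3} give
\[
2\nu(\alpha)\le2l\le r\le2\nu(\alpha),
\]
so equality holds throughout. By Lemma~\ref{l2} the operator $S$ is symmetric,
and by Lemma~\ref{l1} the equality \eqref{eqB} holds at $\alpha$. If the kernel
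is full, the pair can be chosen so that this applies to every $\alpha\in\nC$.
\end{proof}

\section{A corollary and examples}\label{s4}

The conditions of Theorem~\ref{tmain} can be tested without reference to $S$.

\begin{corollary}\label{cor}
Let the columns of the matrix polynomial $B(z)$ form a basis of $\fB$, and let
$A$ be the coefficient matrix \eqref{eqA}. Then
\[
\rank A\ge2\max_{\alpha\in\nC}\rank B(\alpha),
\]
with equality if and only if $K(z,w)$ is a polynomial Nevanlinna kernel. In that
case the kernel is full if and only if $\rank B(\alpha)$ does not depend on
$\alpha$.
\end{corollary}

\begin{proof}
We have $\rank A=r$ and, by the proof of Lemma~\ref{l1},
\[
\rank B(\alpha)=n-\dim(\fB\cap\ker E_\alpha)=\nu(\alpha).
\]
Now apply Lemmas~\ref{l1} and~\ref{l2} and Theorem~\ref{tmain}.
\end{proof}

\begin{example}
Let $d=1$ and let $\{1,z^2\}$ be an orthonormal basis of $\fB$, as in
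\cite[Example~6.5]{CD}. Then $K(z,w)=1+z^2w^{*2}$ and
\[
L(z,w)=\iu\,\bigl(z-w^*+z^3w^{*2}-z^2w^{*3}\bigr).
\]
Here $\rank A=4$, while $\rank B(\alpha)=1$ for all $\alpha$. By
Corollary~\ref{cor}, $K(z,w)$ is not a Nevanlinna kernel. \hfill$\square$
\end{example}

The last example shows that a step such as (iii) is inherent in the statement
about full kernels.

\begin{example}
Let $\fB$ be spanned by a vector polynomial $b(z)$ without zeros, with $[b,b]=1$.
Then $K(z,w)=b(z)b(w)^*$, the space $\fL$ is spanned by $b(z)$ and $zb(z)$, and
$r=2$, $l=\nu(\alpha)=1$. So the kernel is full. For any pair which satisfies
\eqref{eqnev} and has rank $d$ everywhere, \eqref{eqtwo} gives $q=d+1$. Hence the
span of the columns of $\bigl[M(z)\ \ N(z)\bigr]$ has a basis consisting of
$b(z)$, $zb(z)$ and $d-1$ further polynomials. If these are the columns of
$Y(z)$, then $\bigl[b(z)\ \ Y(z)\bigr]$ is invertible at every point.
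Theorem~\ref{tmain} therefore contains the classical fact that a vector
polynomial without zeros is a column of a matrix polynomial with constant nonzero
determinant. For instance, if $b(z)=\bigl[1+z^2\ \ z\bigr]^\top$, no constant
$Y$ will do, and a pair of rank $2$ at every point is
\[
M(z)=\begin{bmatrix}z+z^3&z\\z^2&1\end{bmatrix},\qquad
N(z)=\begin{bmatrix}1+z^2&0\\z&0\end{bmatrix}.
\]
\hfill$\square$
\end{example}

\end{document}
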